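\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\dirac{{\slash \mkern-12mu D}}
\def\RR{\mathbb R}
\def\bcp{\mathbb C \mathbb P}
\def\dbar{\bar{\partial}}
\def\ve{\varepsilon}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}
{\hfill\rule{.5em}{1em}\medskip}

\begin{document}
\title{Einstein Metrics, Symplectic Minimality,\\ and Taming Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun proved that a compact almost-K\"ahler Einstein $4$-manifold with
negative star-scalar curvature is minimal, is of general type, and has no
smooth $\overline{\bcp}_2$ summand. We give a short proof that uses no
pseudo-holomorphic curves. The point is that the curvature of the canonical
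line bundle is itself a symplectic form.
\end{abstract}

\section{Introduction}

An {\em almost-K\"ahler} structure on a manifold $M$ consists of a Riemannian
metric $g$ and a symplectic form $\omega=g(J\cdot,\cdot)$, where $J$ is an
almost-complex structure. Throughout this article, $M$ is compact, connected,
$4$-dimensional, and oriented by $\omega\wedge\omega$; connected sums are
understood in the oriented sense. One calls $(M,\omega)$ {\em minimal} if it is
not a symplectic blow-up. Since blowing up adds a summand
$\overline{\bcp}_2$, a manifold with no such smooth summand is minimal.
A symplectic $4$-manifold has {\em general type} when the inequalities
$c_1^2>0$ and $c_1\cdot[\omega]<0$ hold on a minimal model.

Goldberg \cite{goldberg} conjectured that $J$ must be integrable if $g$ is
Einstein, and Sekigawa \cite{seki} confirmed this when the scalar curvature $s$
is non-negative. For $s<0$, the conjecture would make $M$ a minimal surface of
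general type. LeBrun \cite{leb} established the symplectic counterpart of this
prediction under a hypothesis on the {\em star-scalar curvature}
$$s^\star=2\langle R(\omega),\omega\rangle ,$$
where $R:\Lambda^2\to\Lambda^2$ is the curvature operator. Our aim is to give
a simpler proof of his theorem.

\begin{main}[LeBrun]
A compact almost-K\"ahler Einstein $4$-manifold $(M,g,\omega)$ with
$s^\star<0$ is symplectically minimal and of general type, and admits no
smooth decomposition $N\#\overline{\bcp}_2$.
\end{main}

The proof in \cite{leb}, which is the only earlier one we know, begins with a
spinor computation showing that a curvature form $\kappa$ representing
$-2\pi c_1$ is positive on $J$-complex lines. A summand $\overline{\bcp}_2$
would give a reflection of $M$, and hence, by Taubes' non-vanishing theorem
\cite{taubes}, an extra spin$^c$ structure with non-zero Seiberg--Witten
invariant. Taubes' much harder theorem SW$\Rightarrow$Gr \cite{taubes3} then
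supplies a $J$-holomorphic curve on which $\kappa$ has negative integral, a
contradiction.

This last step can be dispensed with. A closed form that is positive on
$J$-complex lines is symplectic, so we may perturb the Seiberg--Witten
equations by $\kappa$ {\em instead of} $\omega$. The symplectic class is then
a multiple of $c_1$, and an integration by parts already rules out the
reflection. No limit of solutions is taken, and no curve is constructed.
The only substantial theorem we quote is the non-vanishing theorem, which
\cite{leb} also uses. Some input sensitive to the smooth structure is
unavoidable, because a quintic surface in $\bcp_3$ satisfies the hypotheses
of Theorem A and is homeomorphic to $9\bcp_2\#44\overline{\bcp}_2$.

The same method gives the other main result of \cite{leb}, and shows that the
assumption $b_+(M)>1$ made there can be omitted.

\begin{main}
Let $(M,g,\omega)$ be a compact almost-K\"ahler Einstein $4$-manifold such that
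$s<0$ and $s^\star\leq -s/m$, where $m>1$ is a constant. If $(M,\omega)$ is a
$k$-fold blow-up of a minimal symplectic manifold $X$, then
$(m+2)k<c_1^2(X)$.
\end{main}

Our contribution is the change of symplectic form; the ingredients are known.
The connection with curvature $\kappa$ is standard in almost-K\"ahler geometry
\cite{ad,blair}, and the bounds in Proposition \ref{curv} are those of
\cite[Proposition 3.1]{leb}. We derive them directly with a moving frame.
Proposition \ref{compare} and the method used to prove it are due to Taubes
\cite{taubes2}; see also \cite{ht,kot}. We include the argument to show how
little analysis is involved. Testing Seiberg--Witten classes against a
K\"ahler class at or near $-c_1$ is a familiar device for complex surfaces of
general type \cite{fm,witten}, and the use of curvature to produce symplectic
forms goes back at least to \cite{wein}.

\section{Almost-K\"ahler Geometry}

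For a symplectic form $\Omega$ on $M$, write
$K_\Omega=-c_1(M,\Omega)\in H^2(M,\RR)$, and set $K=K_\omega$. A real
$2$-form $\Omega$ is said to {\em tame} $J$ if $\Omega(v,Jv)>0$ for all
$v\neq0$.

\begin{lem}\label{tame}
Let $(M,g,\omega)$ be almost-K\"ahler. A closed $2$-form $\Omega$ that tames
$J$ is symplectic, and satisfies
$$\Omega\wedge\Omega>0,\qquad \Omega\wedge\omega>0,\qquad K_\Omega=K.$$
\end{lem}
\begin{proof}
Write $\Omega=\Omega^{1,1}+\gamma+\bar\gamma$, with $\gamma$ of type $(2,0)$.
Taming means that $\Omega^{1,1}$ is a positive $(1,1)$-form. Hence
$\Omega\wedge\Omega=\Omega^{1,1}\wedge\Omega^{1,1}+2\gamma\wedge\bar\gamma>0$
and $\Omega\wedge\omega=\Omega^{1,1}\wedge\omega>0$. Every form on the segment
from $\omega$ to $\Omega$ tames $J$, and so is symplectic; thus $c_1$ is the
same at both ends.
\end{proof}

An Einstein metric provides a natural candidate for such a form.

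\begin{prop}\label{curv}
If $(M,g,\omega)$ is almost-K\"ahler and Einstein, then $2\pi K$ is represented
by a closed $2$-form $\kappa$ such that
$$-\frac{s^\star}{4}\leq\kappa(v,Jv)\leq-\frac{s}{4}$$
for every unit vector $v$.
\end{prop}
\begin{proof}
Choose a local orthonormal frame with $Je_1=e_2$ and $Je_3=e_4$. Writing
$e^{ij}=e^i\wedge e^j$, we obtain an orthogonal frame
$$\omega=e^{12}+e^{34},\qquad \omega_2=e^{13}+e^{42},\qquad
\omega_3=e^{14}+e^{23}$$
for the bundle $\Lambda^+$ of self-dual forms. There are $1$-forms
$a,b,\vartheta$ with
$$\nabla\omega=a\otimes\omega_2+b\otimes\omega_3,\quad
\nabla\omega_2=-a\otimes\omega+\vartheta\otimes\omega_3,\quad
\nabla\omega_3=-b\otimes\omega-\vartheta\otimes\omega_2 .$$
The canonical bundle $\Lambda^{2,0}$ is spanned by $\omega_2+i\omega_3$, and
the connection induced on it by orthogonal projection has connection form
$-i\vartheta$. So $\kappa=d\vartheta$ is globally defined and represents
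$2\pi K$.

Differentiating the formula for $\nabla\omega_2$ shows that the
$\omega_3$-component of $d^\nabla\nabla\omega_2$ is $d\vartheta+a\wedge b$.
On any Riemannian $4$-manifold, this component equals $-R(\omega)$; the sign
is checked in Appendix \ref{conv}. Therefore
$$\kappa=-R(\omega)-a\wedge b.$$
Because $g$ is Einstein, $R(\omega)$ is self-dual, and so equals
$\frac{s^\star}{4}\omega$ plus a combination of $\omega_2$ and $\omega_3$.
The latter two forms vanish on $(v,Jv)$. Because $\omega$ is closed,
$$0=a\wedge\omega_2+b\wedge\omega_3
=\operatorname{Re}\,[(a-ib)\wedge(\omega_2+i\omega_3)].$$
The form in brackets has type $(2,1)$, so it must itself vanish. Thus $a-ib$
has type $(1,0)$, which says that $b=a\circ J$. It follows that
\begin{equation}\label{key}
\kappa(v,Jv)=-\frac{s^\star}{4}+a(v)^2+a(Jv)^2
\end{equation}
for every unit vector $v$. This proves the lower bound, which is all that
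Theorem A requires.

For the upper bound, take the inner product of $\omega$ with the Weitzenb\"ock
formula $\nabla^*\nabla\omega=2R(\omega)-\frac{s}{2}\omega$ for harmonic
$2$-forms on an Einstein $4$-manifold. Since $|\omega|^2\equiv2$, we get
\begin{equation}\label{gap}
s^\star-s=|\nabla\omega|^2=4|a|^2 .
\end{equation}
Now use $a(v)^2+a(Jv)^2\leq|a|^2$ in (\ref{key}).
\end{proof}

\section{Changing the Symplectic Form}

We need Taubes' theorem \cite{taubes} that the canonical spin$^c$ structure of
a symplectic $4$-manifold has Seiberg--Witten invariant $\pm1$. When $b_+=1$,
the invariant is taken in the chamber determined by the component of
$\{x\in H^2(M,\RR)\mid x^2>0\}$ containing the symplectic class; see
\cite[\S3]{hk} or \cite{ht,liliu}. We use only the resulting existence
statement.

\begin{thm}[Taubes]\label{exist}
Let $\Omega'$ be a symplectic form inducing the orientation of $M$. Let $h$ be
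any Riemannian metric, $\varphi$ any real self-dual $2$-form, and
$\Omega$ a self-dual harmonic $2$-form on $(M,h)$. If $b_+(M)=1$, assume that
$[\Omega]\cdot[\Omega']>0$. Then, for all sufficiently large $t$, the equations
\begin{equation}\label{sw}
\dirac^\theta\Phi=0,\qquad iF_\theta^++\sigma(\Phi)=\varphi+t\Omega
\end{equation}
have a smooth solution in the canonical spin$^c$ structure of $\Omega'$.
\end{thm}

A single solution is enough to compare two canonical classes.

\begin{prop}[Taubes]\label{compare}
Let $\Omega$ and $\Omega'$ be symplectic forms inducing the orientation of $M$.
If $b_+(M)=1$, assume that $[\Omega]\cdot[\Omega']>0$. Then
$$K_{\Omega'}\cdot[\Omega]\leq K_\Omega\cdot[\Omega].$$
\end{prop}
\begin{proof}
Choose a metric $h$ making $(M,h,\Omega)$ almost-K\"ahler. In this proof, types,
norms and integrals refer to this structure. The canonical spin$^c$ structure
of $\Omega'$ is that of $\Omega$ twisted by a Hermitian line bundle $\ell$, with
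$2c_1(\ell)=K_\Omega-K_{\Omega'}$. For the standard choice of $\varphi$
recalled in Appendix \ref{conv}, equations (\ref{sw}) read
\begin{equation}\label{split}
\dbar\alpha+\dbar^*\beta=0,\qquad F^{0,2}=\bar\alpha\beta,\qquad
i\Lambda F=t-|\alpha|^2+|\beta|^2 .
\end{equation}
The unknowns are a unitary connection $\nabla$ on $\ell$, with curvature $F$,
and sections $\alpha$ of $\ell$ and $\beta$ of $\Lambda^{0,2}\otimes\ell$.
The function $\Lambda F$ is defined by $F\wedge\Omega=(\Lambda F)\,d\mu$.

Let ${\cal N}(\xi)=-(d\xi^{1,0})^{0,2}$ be the Nijenhuis tensor, regarded as a
bundle map from complex $1$-forms to $(0,2)$-forms. It depends only on
$(h,\Omega)$. By Theorem \ref{exist}, we can fix a solution of (\ref{split})
with $t>\max|{\cal N}|^2$.

The $(0,2)$-part of $d^\nabla\nabla\alpha=F\alpha$ is
$\dbar\dbar\alpha=F^{0,2}\alpha+{\cal N}(\nabla\alpha)$. The first two
equations in (\ref{split}) therefore give
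$$-\int|\dbar\alpha|^2=\int\langle\dbar\dbar\alpha,\beta\rangle
=\int\Big(|\alpha|^2|\beta|^2
+\operatorname{Re}\langle{\cal N}(\nabla\alpha),\beta\rangle\Big).$$
Since $d\Omega=0$, Stokes' theorem applied to
$i\bar\alpha\nabla\alpha\wedge\Omega$ gives
$$\int|\alpha|^2\,i\Lambda F=\int\Big(|\nabla\alpha|^2-2|\dbar\alpha|^2\Big).$$
Add to this the integral of $(t-|\alpha|^2)\,i\Lambda F$, evaluated by the third
equation in (\ref{split}). The result is
\begin{align*}
2\pi t\,c_1(\ell)\cdot[\Omega]
={}&\int\Big(|\nabla\alpha|^2
+2\operatorname{Re}\langle{\cal N}(\nabla\alpha),\beta\rangle+t|\beta|^2\Big)\\
&+\int\Big(|\alpha|^2|\beta|^2+(t-|\alpha|^2)^2\Big).
\end{align*}
Both integrands are non-negative, the first by our choice of $t$. Hence
$c_1(\ell)\cdot[\Omega]\geq0$.
\end{proof}

We apply this to a symplectic form and its reflection.

\begin{cor}\label{reflect}
Suppose that $M=N\#\overline{\bcp}_2$ smoothly, and let $E$ be an integral
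generator of the second cohomology of the summand $\overline{\bcp}_2$.
Then every symplectic form $\Omega$ inducing the orientation of $M$ satisfies
$$(K_\Omega\cdot E)\,([\Omega]\cdot E)\leq0 .$$
\end{cor}
\begin{proof}
Complex conjugation preserves the orientation of $\overline{\bcp}_2$ and sends
$E$ to $-E$. Isotope it to be the identity on a ball, and extend it by the
identity over $N$. This gives an orientation-preserving diffeomorphism $\Psi$
of $M$ that acts on $H^2(M,\RR)$ by
$$\Psi^*x=x+2(x\cdot E)E .$$
The symplectic form $\Omega'=\Psi^*\Omega$ has
$[\Omega']\cdot[\Omega]=[\Omega]^2+2([\Omega]\cdot E)^2>0$ and
$K_{\Omega'}=K_\Omega+2(K_\Omega\cdot E)E$. Now apply Proposition
\ref{compare}.
\end{proof}

The main theorem follows on taking $\Omega=\kappa$.

\setcounter{main}{0}
\begin{main}[LeBrun]
A compact almost-K\"ahler Einstein $4$-manifold $(M,g,\omega)$ with
$s^\star<0$ is symplectically minimal and of general type, and admits no
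smooth decomposition $N\#\overline{\bcp}_2$.
\end{main}
\begin{proof}
By Proposition \ref{curv}, $\kappa$ tames $J$ and $[\kappa]=2\pi K$. Lemma
\ref{tame} shows that $\kappa$ is symplectic, with the same orientation and
canonical class as $\omega$, and that
$$c_1^2=K^2>0,\qquad c_1\cdot[\omega]=-K\cdot[\omega]<0.$$
If $M=N\#\overline{\bcp}_2$, then Corollary \ref{reflect}, applied to $\kappa$,
gives $(K\cdot E)^2\leq0$. This is impossible: $c_1$ reduces to $w_2$ modulo
$2$, so $K\cdot E$ has the same parity as $E^2=-1$. Thus there is no such
decomposition. In particular $(M,\omega)$ is minimal, and the displayed
inequalities say that it is of general type.
\end{proof}

If we only assume $s^\star\leq0$, we can apply Corollary \ref{reflect} to
$\kappa+\ve\omega$ and let $\ve\searrow0$. We again get $(K\cdot E)^2\leq0$,
and so recover the minimality theorem of \cite{leb} in this borderline case.
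Other linear combinations of $\kappa$ and $\omega$ lead to the second main
result.

\begin{main}
Let $(M,g,\omega)$ be a compact almost-K\"ahler Einstein $4$-manifold such that
$s<0$ and $s^\star\leq -s/m$, where $m>1$ is a constant. If $(M,\omega)$ is a
$k$-fold blow-up of a minimal symplectic manifold $X$, then
$(m+2)k<c_1^2(X)$.
\end{main}
\begin{proof}
Rescale $g$ and $\omega$ so that $s=-4$, and put $A=[\omega]/2\pi$. Write
$K=D+E_1+\cdots+E_k$, where $D$ is the pull-back of the canonical class of $X$
and the $E_j$ are the exceptional classes. Then
$$K\cdot E_j=-1,\qquad K\cdot D=D^2=c_1^2(X)=K^2+k .$$
The Gauss--Bonnet and signature formulas for an Einstein metric \cite{bes} give
$$K^2=\frac{1}{4\pi^2}\int_M\Big(\frac{s^2}{24}+2|W^+|^2\Big)d\mu
=\frac{A^2}{3}+\frac{1}{2\pi^2}\int_M|W^+|^2d\mu>0 ,$$
where $W^+$ is the self-dual Weyl curvature. This settles the case $k=0$, so
assume $k>0$. If $W^+$ vanished identically, we would have $s^\star=s/3<0$,
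contrary to Theorem A. Thus $A^2<3K^2$.

We claim that every closed form $\Omega$ taming $J$ satisfies
\begin{equation}\label{eff}
E_j\cdot[\Omega]\geq0,\qquad D\cdot[\Omega]\geq0 .
\end{equation}
Since $K_\Omega=K$, the first inequality is Corollary \ref{reflect}. If
$b_+(M)>1$, let $\Psi$ be the composite of the $k$ reflections. The symplectic
form $\Omega'=-\Psi^*\Omega$ has canonical class $-\Psi^*K=K-2D$, so the second
inequality is Proposition \ref{compare}. If $b_+(M)=1$, observe that
(\ref{key}) and (\ref{gap}) give
$\kappa\wedge\omega=-\frac14(s+s^\star)\,d\mu>0$, since $m>1$. Each class in the
list $[\Omega],A,K,D$ thus has positive square, and consecutive classes have
positive product. The intersection form being Lorentzian, all four lie in the
same component of the positive cone, and $D\cdot[\Omega]>0$. This proves
(\ref{eff}).

By Proposition \ref{curv}, both $\kappa+(\frac1m+\ve)\omega$ and
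$(1+\ve)\omega-\kappa$ tame $J$ when $\ve>0$. Apply (\ref{eff}) and Lemma
\ref{tame}, and let $\ve\searrow0$. The first form gives $A\cdot E_j\geq m$,
and the second gives $A\cdot D\geq D^2$ and $(A-K)^2\geq0$. Consequently
$$D^2+mk\;\leq\;A\cdot K\;\leq\;\frac{A^2+K^2}{2}\;<\;2K^2\;=\;2D^2-2k ,$$
and so $(m+2)k<D^2=c_1^2(X)$.
\end{proof}

\appendix
\section{Appendix: Conventions}\label{conv}

The forms $e^{ij}$, $i<j$, are orthonormal, and inner products are extended to
complex forms so as to be Hermitian. The curvature operator $R$ is symmetric,
and is the identity on the unit sphere.

Identify a skew endomorphism $S$ with the $2$-form $g(S\cdot,\cdot)$. Then
$\omega,\omega_2,\omega_3$ correspond to anticommuting complex structures
$J,J_2,J_3$ with $JJ_2=J_3$, and these commute with $\Lambda^-$. The
endomorphism $[\nabla_v,\nabla_w]-\nabla_{[v,w]}$ of $TM$ corresponds to
$-R(v\wedge w)$, so its $J$-component is $-\frac12R(\omega)(v,w)$. It acts on
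$J_2$ by commutator. As $[J,J_2]=2J_3$ and $[J_3,J_2]=-2J$, the
$\omega_3$-component of $d^\nabla\nabla\omega_2$ is $-R(\omega)$, as used in
Proposition \ref{curv}.

The passage from (\ref{sw}) to (\ref{split}) is the usual one
\cite{ht,kot,taubes}. On an almost-K\"ahler $4$-manifold $(M,h,\Omega)$, the
canonical spin$^c$ structure twisted by $\ell$ has positive spinor bundle
$\ell\oplus(\Lambda^{0,2}\otimes\ell)$. The natural connection on
$\Lambda^{0,2}$, with curvature $F_0$, and a unitary connection on $\ell$, with
curvature $F$, together give a connection $\theta$ on the determinant line
bundle, for which
$$F_\theta=F_0+2F,\qquad \dirac^\theta=\sqrt2\,(\dbar+\dbar^*).$$
If we write $\Phi=2(\alpha,\beta)$, the real self-dual form $\sigma(\Phi)$ is
determined by
$$\Lambda\sigma(\Phi)=2(|\alpha|^2-|\beta|^2),\qquad
\sigma(\Phi)^{0,2}=-2i\bar\alpha\beta .$$
Since $\Lambda\Omega=2$, the choice $\varphi=iF_0^+$ turns (\ref{sw}) into
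(\ref{split}).

\begin{thebibliography}{99}

\bibitem{ad} V.~Apostolov and T.~Dr\u{a}ghici, {\em The curvature and the
integrability of almost-K\"ahler manifolds: a survey}, Fields Inst. Commun. 35
(2003), 25--53; arXiv:math/0302152.

\bibitem{bes} A.~L. Besse, {\em Einstein Manifolds}, Springer, 1987.

\bibitem{blair} D.~E. Blair, {\em The ``total scalar curvature'' as a symplectic
invariant and related results}, Proc. 3rd Congress of Geometry (Thessaloniki,
1991), 79--83.

\bibitem{fm} R.~Friedman and J.~W. Morgan, {\em Algebraic surfaces and
Seiberg--Witten invariants}, J. Algebraic Geom. 6 (1997), 445--479.

\bibitem{goldberg} S.~I. Goldberg, {\em Integrability of almost Kaehler
manifolds}, Proc. Amer. Math. Soc. 21 (1969), 96--100.

\bibitem{hk} M.~J.~D. Hamilton and D.~Kotschick, {\em Minimality and
irreducibility of symplectic four-manifolds}, Int. Math. Res. Not. (2006);
arXiv:math/0509204.

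\bibitem{ht} M.~Hutchings and C.~H. Taubes, {\em An introduction to the
Seiberg--Witten equations on symplectic manifolds}, IAS/Park City Math. Ser. 7,
Amer. Math. Soc., 1999, 103--142.

\bibitem{kot} D.~Kotschick, {\em The Seiberg--Witten invariants of symplectic
four-manifolds}, S\'eminaire Bourbaki no.~812, Ast\'erisque 241 (1997),
195--220.

\bibitem{leb} C.~LeBrun, {\em Einstein metrics, symplectic minimality, and
pseudo-holomorphic curves}, Ann. Global Anal. Geom. 28 (2005), 157--177;
arXiv:math/0409290.

\bibitem{liliu} T.-J. Li and A.-K. Liu, {\em Uniqueness of symplectic canonical
class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$},
J. Differential Geom. 58 (2001), 331--370.

\bibitem{seki} K.~Sekigawa, {\em On some compact Einstein almost K\"ahler
manifolds}, J. Math. Soc. Japan 39 (1987), 677--684.

\bibitem{taubes} C.~H. Taubes, {\em The Seiberg--Witten invariants and
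symplectic forms}, Math. Res. Lett. 1 (1994), 809--822.

\bibitem{taubes2} C.~H. Taubes, {\em More constraints on symplectic forms from
Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 9--13.

\bibitem{taubes3} C.~H. Taubes, {\em SW$\Rightarrow$Gr: from the
Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9
(1996), 845--918.

\bibitem{wein} A.~Weinstein, {\em Fat bundles and symplectic manifolds},
Adv. Math. 37 (1980), 239--250.

\bibitem{witten} E.~Witten, {\em Monopoles and four-manifolds},
Math. Res. Lett. 1 (1994), 769--796.

\end{thebibliography}
\end{document}
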